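\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\mix}{\operatorname{mix}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Cut-off for sandpiles]{A short proof of cut-off for sandpiles on tiling graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82C20, 60B15, 60J10}
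\keywords{Abelian sandpile model, random walk on a group, cut-off phenomenon}

\begin{document}

\begin{abstract}
Hough and Son proved that sandpile dynamics on a growing piece of a periodic
tiling, with a torus or an open boundary, has a total variation cut-off, and
located it by variational problems on the infinite tiling. A short,
self-contained proof of this theorem is given in its full generality. The
upper bound comes from rounding the characters of the sandpile group and from
Fatou's lemma. The lower bound comes from a polynomial in the graph Laplacian
and a second moment calculation. No Green's function asymptotics, local limit
theorem or exponential sum estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}
The abelian sandpile was proposed by Bak, Tang and Wiesenfeld \cite{BTW88} as
an example of self-organized criticality, and was formulated on a general graph
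by Dhar \cite{D90}. Fix a finite connected graph $G=(V,E)$, with multiple edges
allowed, and a vertex $s$ called the sink. A sandpile places a non-negative
number of chips on every other vertex. A vertex holding at least as many chips
as its degree topples by sending a chip along each of its edges, and chips
which reach the sink disappear. One step of the dynamics drops a chip on a
vertex chosen uniformly from $V$, and then topples until no toppling is
possible.

Hough, Jerison and Levine \cite{HJL19} found the mixing time of this chain on
$(\zed/m\zed)^2$ and showed that it has a cut-off. Hough and Son \cite{HS21}
extended the result to periodic tilings of every dimension $d\geq 2$ and to
open boundaries. The purpose of this article is to prove their theorem in a few
pages, using only the description of the chain as a random walk on an abelian
group and elementary facts about $\ell^2$.

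\subsection{Precise statement of results}
\subsubsection{Convergence of probability measures}
The recurrent states of the chain form an abelian group $\sG$, on which the
dynamics is a random walk. Write $\mu$ for its step distribution and $\bU$ for
the uniform measure on $\sG$. From any recurrent state, the distance to
equilibrium after $N$ steps is
\[
 \|\mu^{*N}-\bU\|_{\TV}=\max_{A\subset\sG}|\mu^{*N}(A)-\bU(A)|.
\]
This is non-increasing in $N$, and $t_{\mix}$ is the first $N$ at which it is
below $1/e$. A sequence of chains has a \emph{cut-off} if, for every
$0<\epsilon<1$, the distance tends to $1$ at time
$\lceil(1-\epsilon)t_{\mix}\rceil$ and to $0$ at time
$\lfloor(1+\epsilon)t_{\mix}\rfloor$.

\subsubsection{Periodic tiling graphs}
The setting is that of \cite{HS21}. A \emph{tiling} $\sT$ is a connected graph
of bounded degree embedded in $\bR^d$, $d\geq2$, which is invariant under a
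lattice $\Lambda$ of rank $d$ and has finitely many vertices modulo $\Lambda$.
\begin{enumerate}
 \item[(1)] (Torus boundary) $\bT_m$ is the quotient $\sT/m\Lambda$, with one
 vertex chosen as the sink.
\end{enumerate}

An open boundary requires the \emph{reflection condition}, which provides a
family $\sF$ of hyperplanes of reflection symmetry of $\sT$ and a region $\sR$.
When $d=2$, the family consists of the lines $av_i+v_i^\perp$, $a\in\zed$, where
$v_1,v_2,\dots$ are finitely many translation symmetries of $\sT$. The region
$\sR$ is an open convex polygon cut out by lines of $\sF$, its images under the
group generated by the reflections tile the plane, and only the identity of
this group maps $\sR$ to itself. When $d\geq3$, after a rotation and scaling
$\sT$ is $\zed^d$-periodic, $\sF$ consists of the hyperplanes $\{x_i=a\}$,
$a\in\zed$, and $\sR=(0,1)^d$. \emph{Condition A} is that edges do not cross the
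faces of $\sR$. The faces of the reflected copies of $\sR$ cover the hyperplanes
of $\sF$, so this means that no edge joins vertices lying strictly on opposite
sides of such a hyperplane.
\begin{enumerate}
 \item[(2)] (Open boundary) Under these two conditions, $\sT_m$ is formed from
 $\sT$ by merging all vertices outside $m\sR$ into the sink.
\end{enumerate}
The hyperplanes containing the facets of $m\sR$ are called its \emph{walls}.
They belong to $\sF$.

\subsubsection{Spectral factors}
Let $\Delta f(v)=\sum_{vw\in E}(f(v)-f(w))$ be the graph Laplacian. A real
function $\xi$ is \emph{harmonic modulo 1} if $\Delta\xi$ is integer valued. Its
\emph{cost} is
\[
 \cE(\xi)=\sum_v \bigl(1-\cos 2\pi\xi(v)\bigr).
\]
Call a set $S$ of hyperplanes through the origin \emph{admissible} if $|S|<d$
and each member is parallel to a wall. The members of $S$ are then mutually
orthogonal. Let $\sH^2_S$ be the set of functions in $\ell^2(\sT)$ which are
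harmonic modulo 1 and anti-symmetric under reflection in each member of $S$.
For $0\leq j<d$ put
\[
 \gamma_j=2^{-j}\inf\left\{\cE(\xi):\xi\in\sH^2_S,\ |S|=j,\
 \xi\not\equiv0\bmod 1\right\},\qquad \Gamma_j=\frac{d-j}{\gamma_j},
\]
and $\Gamma=\max_j\Gamma_j$. The factor $2^{-j}$ amounts to summing over one of
the orthants cut out by $S$, so these are the spectral parameters and spectral
factors of \cite{HS21}. The definition of $\gamma_0$ needs no reflection
symmetry. Clearly $\gamma_j\geq2^{-j}\gamma_0$. In particular, as noted in
\cite{HS21}, $\Gamma=\Gamma_0$ when $d=2$.

\subsubsection{Statement of results}
\begin{theorem}[Hough and Son]\label{main_theorem}
Let $\sT$ be a tiling of $\bR^d$. As $m\to\infty$, the sandpile chain on the
recurrent states of $\bT_m$ has a cut-off, and
\[
 t_{\mix}(\bT_m)\sim\frac{\Gamma_0}{2}|\bT_m|\log m.
\]
If the reflection condition and condition A hold, then the chain on the
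recurrent states of $\sT_m$ also has a cut-off, and
\[
 t_{\mix}(\sT_m)\sim\frac{\Gamma}{2}|\sT_m|\log m.
\]
\end{theorem}

Here $|\bT_m|$ and $|\sT_m|$ count vertices, including the sink. The other
theorems of \cite{HS21}, on the spectral gap and the Green's function, are
neither used nor reproved.

\subsection{Discussion of method}
As in \cite{HJL19} and \cite{HS21}, the upper bound sums over the characters of
$\sG$, which are functions $\zeta$ that are harmonic modulo 1, and weighs the
number of positions of a local defect against its cost. In those works a defect
is a cluster in the support of $\Delta\zeta$. The influence of the other clusters
on it must then be controlled, and this calls for derivative estimates on the
Green's function, a classification of the square summable solutions, and van der
Corput's inequality. Here a defect is just a vertex at which $\zeta$ is not
small. A limit of solutions is a solution, so Fatou's lemma shows that a large
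ball around such a vertex carries nearly the optimal cost, whatever $\zeta$ does
elsewhere. A character is determined by its values rounded to a fixed precision,
so the counting is immediate.

The lower bound is by the second moment method of Diaconis and Shahshahani
\cite{DS87}, also as in the earlier works. It needs many characters whose
correlations are mostly $o(1/\log m)$. These are built from a near minimizer
$\xi$, about which nothing is known except that it is square summable. A
polynomial in $\Delta$ replaces $\xi$ by a function of finite support. The
difference of two translates of this function, at a distance slightly smaller
than the radius of the support, is then within a negative power of $m$ of a true
character. Both boundary conditions and all dimensions are treated together.

\subsection{Historical review}
Functions harmonic modulo 1 appear as toppling invariants in \cite{DRSV95}, and
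the summable ones on $\zed^d$ were studied in \cite{SV09}. Jerison, Levine and
Pike \cite{JLP19} used them to diagonalize the sandpile chain and to bound its
gap and mixing time on any graph. Lemma \ref{rounding_lemma} below is a variant
of the observation behind their gap bound. The normalization of characters in
Section \ref{group_section} comes from \cite{HJL19}. Differences of translates,
at distance of order $m$, already occur in the torus lower bound of \cite{HS21}.
The spectral factors are computed in examples in \cite{HS19}, where it is shown
that $\Gamma>\Gamma_0$ can occur in dimension 4.

Recently Blachar, Hermon and Salez \cite{BHS26} gave a general criterion for
cut-off of continuous time walks on abelian groups, which applies to sandpile
chains once the orders of the gap and mixing time are known. It does not locate
the cut-off, and it is not used here.

The analytic devices below are classical. Lemma \ref{translation_lemma} is a
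path argument of the kind in \cite{DS91}. The polynomial is Jackson's kernel
\cite{J30}, and the use of such polynomials to limit the range of a function of
the Laplacian is familiar from \cite{C85}. The limiting argument is a simple
instance of concentration compactness \cite{L84}.

\section{Notation and conventions}\label{notation_section}
Write $e(x)=e^{2\pi ix}$. The symbols $O$, $\ll$, $\asymp$ and $o$ have their
usual meanings. Implied constants may depend on the tiling and on any data fixed
before $m$, and $m$ is always large. The Euclidean norm is $|\cdot|$, while
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2$ with counting
measure. For $\lambda\in\Lambda$ let $\tau_\lambda f(v)=f(v-\lambda)$.

The maximum degree of $\sT$ is $D$. By periodicity its edges have bounded
length. The Dirichlet form
\[
 \cD(f)=\sum_{vw\in E}|f(v)-f(w)|^2
\]
equals $\langle f,\Delta f\rangle$ when $f\in\ell^2$. On $\ell^2(\sT)$ the
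operator $\Delta$ is self-adjoint, has spectrum in $[0,2D]$, and has no kernel,
since $\sT$ is infinite and connected.

From now on $V$ is the vertex set of $\bT_m$ or $\sT_m$, and $n=|V|\asymp m^d$.
\begin{itemize}
 \item In the torus case put $\Gamma_*=\Gamma_0$ and $V^\circ=V$. There are no
 walls, only $S=\emptyset$ is admissible, and $\sR$ denotes an open fundamental
 parallelepiped of $\Lambda$.
 \item In the open case put $\Gamma_*=\Gamma$ and
 $V^\circ=V\setminus\{s\}=\sT\cap m\sR$. Since $\sT_m$ does not depend on
 $\Lambda$, take $\Lambda$ to be the lattice of all translation symmetries of
 $\sT$.
\end{itemize}
For admissible $S$, let $\Lambda_S$ consist of the vectors of $\Lambda$ which lie
in every member of $S$. It has rank $d-|S|$. Indeed, if $S\neq\emptyset$ and
$d\geq3$ it contains the remaining coordinate vectors, and if $d=2$ it contains
the sum of any $\lambda\in\Lambda$ and its mirror image.

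\subsection{A result from classical analysis}
\begin{lemma}\label{Jackson_lemma}
For each integer $q\geq1$ there is a real polynomial $p_q$ of degree less than
$2q$ such that $p_q(0)=1$ and
\[
 0\leq p_q(u)\leq\min\left(1,\Bigl(\frac{2D}{q^2u}\Bigr)^{3/2}\right),
 \qquad 0<u\leq 2D.
\]
\end{lemma}
\begin{proof}
Write $u=2D\sin^2\omega$ with $0\leq\omega\leq\frac\pi2$, and set
$p_q(u)=\bigl(\frac{\sin q\omega}{q\sin\omega}\bigr)^4$. The function
$\sin^2q\omega$ is a polynomial in $u$ of degree $q$ which vanishes at $0$, so
$p_q$ is a polynomial of degree $2q-2$. The bounds follow from
$|\sin q\omega|\leq\min(1,q\sin\omega)$.
\end{proof}

\section{The Laplacian of a tiling}
Periodicity gives the following inequality, from which the needed bound on the
inverse of the Laplacian follows.

\begin{lemma}\label{translation_lemma}
If $f$ is a function on $\sT$ or on $\bT_m$ and $\lambda\in\Lambda$, then
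\[
 \|f-\tau_\lambda f\|^2\ll|\lambda|^2\,\cD(f).
\]
\end{lemma}
\begin{proof}
First let $\pm\lambda$ belong to a fixed basis of $\Lambda$. Join each vertex $v$
to $v-\lambda$ by a path, choosing the paths periodically. They have bounded
length and use each edge a bounded number of times, both in $\sT$ and in
$\bT_m$, so Cauchy--Schwarz gives the claim. A general $\lambda$ is a sum of
$O(|\lambda|)$ such vectors, and the triangle inequality applies.
\end{proof}

\begin{lemma}\label{inverse_lemma}
Let $h$ be a real function on $V^\circ$. In the torus case, assume that $h$ sums
to zero on each $\Lambda$-orbit. Then there is a real function $w$ on $V$ with
$\Delta w=h$ on $V^\circ$ and $\|w\|\ll m^2\|h\|$.
\end{lemma}
\begin{proof}
Let $L$ be the space of functions on $V$ which sum to zero on each orbit, in the
torus case, or which vanish at the sink, in the open case. The symmetric operator
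$f\mapsto\one_{V^\circ}\Delta f$ maps $L$ to itself and has quadratic form $\cD$.
Hence it suffices to show that $\|f\|^2\ll m^2\cD(f)$ for $f\in L$.

On the torus, $f$ is the average of $f-\tau_\lambda f$ over
$\lambda\in\Lambda/m\Lambda$, and Lemma \ref{translation_lemma} applies. In the
open case extend $f$ to $\sT$ by zero, which does not change $\cD(f)$, and choose
$|\lambda|\ll m$ such that $m\sR$ and $m\sR+\lambda$ are disjoint. Then
$2\|f\|^2=\|f-\tau_\lambda f\|^2\ll m^2\cD(f)$.
\end{proof}

The next lemma takes the place of decay estimates for the Green's function.

\begin{lemma}\label{approximation_lemma}
Fix $\xi\in\sH^2_S$. For all large $r$ there is a real function $\psi_r$ on
$\sT$, anti-symmetric in $S$ and supported in $\{|v|\leq r\}$, such that
\[
 \lim_{r\to\infty}\|\xi-\psi_r\|=0,\qquad
 \cD(\Delta\xi-\Delta\psi_r)\ll r^{-6}.
\]
\end{lemma}
\begin{proof}
The function $\Delta\xi$ is integer valued and square summable, so it has finite
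support. Put $\psi_r=\xi-p_q(\Delta)\xi$. Since $p_q(0)=1$, this is a polynomial
in $\Delta$ of degree less than $2q$ applied to $\Delta\xi$. It is therefore
supported within $O(q)$ of the origin, and $q\asymp r$ can be chosen to give the
stated support. It is anti-symmetric because $\Delta$ commutes with the
reflections.

Let $\pi_\xi$ be the spectral measure of $\xi$ for $\Delta$. It has no atom at
$0$, so Lemma \ref{Jackson_lemma} and dominated convergence give
$\|\xi-\psi_r\|^2=\int p_q^2\,d\pi_\xi\to0$. Also,
\[
 \cD(\Delta p_q(\Delta)\xi)=\int u^3p_q(u)^2\,d\pi_\xi(u)
 \leq(2D)^3q^{-6}\|\xi\|^2.\qedhere
\]
\end{proof}

It remains to check that the constants in Theorem \ref{main_theorem} are not
degenerate.

\begin{lemma}\label{finite_lemma}
The parameter $\gamma_0$ is positive and finite. Consequently
$0<\Gamma_*<\infty$.
\end{lemma}
\begin{proof}
Let $\xi\in\sH^2_\emptyset$ be non-integral. After subtracting the nearest
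integers, $|\xi|\leq\frac12$. If $|\xi|<\frac1{2D}$ everywhere, then the integer
valued function $\Delta\xi$ vanishes, and so $\xi=0$. Hence
$\gamma_0\geq1-\cos\frac{\pi}{D}$.

The graph $\sT$ is not a tree, since otherwise $\Lambda\cong\zed^d$ would be the
fundamental group of the graph $\sT/\Lambda$, which is a free group. Let $xy$ be
an edge on a cycle. On the Hilbert space of functions with $\cD(f)<\infty$,
modulo constants, the functional $f\mapsto f(x)-f(y)$ is non-zero. Its norm is
less than $1$, because the rest of the cycle also contributes to $\cD(f)$. Let
$\phi$ represent this functional. Testing against point masses and against $\phi$
gives $\Delta\phi=\one_x-\one_y$ and $\phi(x)-\phi(y)=\cD(\phi)\in(0,1)$. By Lemma
\ref{translation_lemma}, $\xi=\phi-\tau_\lambda\phi$ lies in $\sH^2_\emptyset$.
Since $\cD(\phi)<\infty$, the difference $\xi(x)-\xi(y)$ tends to
$\phi(x)-\phi(y)$ as $|\lambda|\to\infty$. Thus $\xi$ is non-integral for large
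$\lambda$, and $\gamma_0\leq2\pi^2\|\xi\|^2<\infty$.
\end{proof}

\section{The sandpile group and dual group}\label{group_section}
The one fact about sandpiles which is quoted is the following; see \cite{D90}, or
\cite[Section 2]{HLMPPW08} for multigraphs. Let $\Delta'$ be the Laplacian with
the row and column of the sink deleted. Then the recurrent states are in
bijection with $\sG=\zed^{V\setminus\{s\}}/\Delta'\zed^{V\setminus\{s\}}$, and
dropping a chip at $v\neq s$ adds the class of $\one_v$.

The values of $\Delta\zeta$ on $V$ sum to zero, so $\zeta$ is harmonic modulo 1 as
soon as $\Delta\zeta$ is integral off the sink. Since $\Delta'$ is symmetric, the
characters of $\sG$ are the maps
\[
 \chi_\zeta(\sigma)=e\Bigl(\sum_{v\neq s}\sigma(v)(\zeta(v)-\zeta(s))\Bigr),
\]
with $\zeta:V\to\bR$ harmonic modulo 1. Two functions give the same character
exactly when their difference is constant modulo 1. Writing $\E$ for expectation
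under $\mu^{*N}$,
\begin{equation}\label{expectation}
 \E\chi_\zeta=\bigl(e(-\zeta(s))\hat\mu(\zeta)\bigr)^N,\qquad
 \hat\mu(\zeta)=\frac1n\sum_{v\in V}e(\zeta(v)).
\end{equation}

For each character fix a \emph{normalized} representative $\zeta$, one with
$\hat\mu(\zeta)$ real and non-negative and with values in $[-\frac12,\frac12]$.
This is arranged by adding a constant and reducing modulo 1. For the trivial
character take $\zeta=0$. Then $0\leq\hat\mu(\zeta)=1-\cE(\zeta)/n$, so the upper
bound lemma \cite{D88}, which is Cauchy--Schwarz and Plancherel, gives
\begin{equation}\label{upper_bound_lemma}
 4\|\mu^{*N}-\bU\|_{\TV}^2\leq\sum_{\zeta\neq0}\hat\mu(\zeta)^{2N}
 \leq\sum_{\zeta\neq0}e^{-2t\cE(\zeta)},\qquad t=\frac Nn,
\end{equation}
the sums being over normalized representatives.

Put $\theta=\frac1{8D}$, and call a vertex $x$ \emph{large} for $\zeta$ if
$|\zeta(x)|\geq\theta$. The \emph{rounding} of $\zeta$ is obtained by replacing
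each value by a nearest multiple of $2\theta$. It takes values in a set of size
$4D+1$ and vanishes off the large vertices.

\begin{lemma}\label{rounding_lemma}
Distinct normalized representatives have distinct roundings. In particular, each
non-zero one has a large vertex.
\end{lemma}
\begin{proof}
If $\zeta$ and $\zeta'$ have the same rounding, then $|\zeta-\zeta'|\leq2\theta$
on $V$. Off the sink the degrees are at most $D$, so
$|\Delta(\zeta-\zeta')|\leq\frac12$ there. This function is integer valued and has
sum zero, hence vanishes identically. Thus $\zeta-\zeta'$ is constant and the
characters are equal.
\end{proof}

\section{Spectral estimates}
This section proves the two estimates on characters which give the two halves of
Theorem \ref{main_theorem}.

\subsection{The cost near a large vertex}
Measure distances in $V^\circ$ by the flat metric of $\bR^d/m\Lambda$ or of
$\bR^d$. Let $B_\rho(x)$ be the set of vertices within distance $\rho$ of $x$, and
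let $j_\rho(x)$ be the number of walls of $m\sR$ within distance $\rho$ of $x$. In
the open case, regard the sink as infinitely far from the other vertices, and put
$j_\rho(s)=d$. Parallel walls are at distance $\gg m$, so for fixed $\rho$,
\begin{equation}\label{strata}
 \#\{x\in V:j_\rho(x)\geq j\}\ll m^{d-j},\qquad 0\leq j\leq d.
\end{equation}

\begin{proposition}\label{local_proposition}
Given $0<\eta<1$ there is a $\rho$ such that the following holds for all large
$m$. If $\zeta:V\to[-\frac12,\frac12]$ is harmonic modulo 1 and $x$ is large for
$\zeta$, then
\[
 \sum_{v\in B_\rho(x)}\bigl(1-\cos2\pi\zeta(v)\bigr)
 \geq(1-\eta)\frac{d-j_\rho(x)}{\Gamma_*}.
\]
\end{proposition}
\begin{proof}
Otherwise there is, for each integer $\rho\geq1$, a counterexample $(m,\zeta,x)$
with $m\geq\rho$. Necessarily $j_\rho(x)<d$, so $x\in V^\circ$. View $\zeta$ as a
function on $\sT$, either periodic or equal to zero outside $m\sR$. Translate
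$\zeta$, $x$ and the walls together by an element of $\Lambda$, so that $x$ lies in
a fixed finite set. Pass to a subsequence of $\rho\to\infty$ along which
\begin{itemize}
 \item $x$ and $j=j_\rho(x)$ are constant;
 \item $\zeta$ converges pointwise on $\sT$ to a function $\xi$, and its value at
 the sink converges to a number $c$;
 \item each wall either stays fixed or recedes to infinity.
\end{itemize}
The last item is possible because a wall is the perpendicular bisector of $x$ and
another vertex, its mirror image, and so has finitely many possible positions
within a given distance of $x$.

Suppose that $i$ walls stay fixed. Then $i\leq j<d$ and no two of them are
parallel, so after a further translation in $\Lambda$ they form an admissible set
$S$. Let $W$ be the set of vertices in the open orthant of $S$ which contains $x$,
with $W=\sT$ if $i=0$. The function $\xi$ vanishes off $W$, and by Fatou's lemma
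\begin{equation}\label{Fatou}
 \cE(\xi)\leq(1-\eta)\frac{d-j}{\Gamma_*}.
\end{equation}
Since $|\xi|\leq\frac12$, it follows that $\xi\in\ell^2(\sT)$.

For $v\in W$ let $\kappa(v)$ be the number of edges from $v$ which leave $W$. Far
along the sequence these are exactly the edges redirected to the sink. Passing to
the limit in the equation for $\zeta$ therefore gives
\[
 \Delta\xi(v)-\kappa(v)c\in\zed,\qquad v\in W.
\]
Apply this at $v+\lambda$ with $\lambda\in\Lambda_S$ tending to infinity, which is
possible since $i<d$. As $\kappa(v+\lambda)=\kappa(v)$ and
$\Delta\xi(v+\lambda)\to0$, it follows that $\kappa(v)c\in\zed$. Hence $\Delta\xi$
is integer valued on $W$.

Let $\tilde\xi$ be the extension of $\xi|_W$ which is anti-symmetric in $S$. By
condition A, an edge leaving $W$ ends on a member of $S$, where $\xi$ and
$\tilde\xi$ both vanish. So $\Delta\tilde\xi=\Delta\xi$ on $W$. Being
anti-symmetric, $\Delta\tilde\xi$ is then integer valued on the reflections of $W$
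and zero on the members of $S$. Thus $\tilde\xi\in\sH^2_S$, and it is non-integral
since $\theta\leq|\xi(x)|\leq\frac12$. Therefore
\[
 \cE(\xi)=2^{-i}\cE(\tilde\xi)\geq\gamma_i\geq\frac{d-i}{\Gamma_*}
 \geq\frac{d-j}{\Gamma_*},
\]
which contradicts \eqref{Fatou}.
\end{proof}

\subsection{A family of weakly correlated characters}
Fix an admissible set $S$, taking $S=\emptyset$ if $d=2$. Fix also a non-integral
$\xi\in\sH^2_S$ and $0<\delta<\frac1{16}$. Put
\[
 k=d-|S|,\qquad g=2^{-|S|}\cE(\xi),\qquad K=\lfloor m^\delta\rfloor,\qquad
 M=\lfloor m^{k(1-8\delta)}\rfloor.
\]
The indices $\alpha=(b,i,l)$ and $\beta=(b',i',l')$ range over
$\{1,\dots,K\}\times\{1,\dots,M\}^2$.

\begin{proposition}\label{family_proposition}
There are functions $\zeta_\alpha$ on $V$, harmonic modulo 1, such that the
centered functions $F_\alpha=e(\zeta_\alpha)-\hat\mu(\zeta_\alpha)$ satisfy,
uniformly in $\alpha$ and $\beta$,
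\[
 \langle F_\alpha,F_\beta\rangle=
 \begin{cases}
  2g\,(\one_{i=i'}+\one_{l=l'})+o(1), & b=b',\\
  O(m^{-\delta}), & b\neq b'.
 \end{cases}
\]
\end{proposition}
\begin{proof}
There is a point $z$, lying in every member of $S$, near which $\sR$ coincides with
an orthant $\sO$ of $S$. If $S=\emptyset$, take $z\in\sR$ and $\sO=\bR^d$.
Otherwise take the center of the face of the unit cube determined by $S$. For a
function $f$ on $\sT$, let $[f]$ be the function on $V$ which agrees with $f$ on
$\sT\cap m\sR$ and is zero elsewhere. If $f$ is anti-symmetric in $S$ and is
supported within $o(m)$ of $mz$, then it vanishes on the boundary of $m\sR$. Using
condition A in the open case,
\begin{equation}\label{restriction}
 \Delta[f]=[\Delta f]\quad\text{on }V^\circ.
\end{equation}

Put $r=m^{1-2\delta}$. The lattice $\Lambda_S$ has rank $k$, so it contains a set of
$2M$ points at mutual distances at least $m^\delta$, of diameter
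$O(m^{1-7\delta})$. Place $K$ translates of this set in a row in $\Lambda_S$, at
mutual distances greater than $2r$ and within $O(Kr)=o(m)$ of $mz$. Label the
points of the $b$th translate $x_{b,1},\dots,x_{b,M}$ and $y_{b,1},\dots,y_{b,M}$.
Given $\alpha$, write $x=x_{b,i}$, $y=y_{b,l}$ and
$\partial_\alpha=\tau_x-\tau_y$. This operator commutes with $\Delta$ and preserves
anti-symmetry in $S$.

Take $\psi=\psi_r$ from Lemma \ref{approximation_lemma} and set
$h=\Delta\xi-\Delta\psi$, which is supported within $r+O(1)$ of the origin. By
Lemma \ref{translation_lemma},
\[
 \|\partial_\alpha h\|\ll|x-y|\,\cD(h)^{1/2}\ll m^{1-7\delta}r^{-3}=m^{-2-\delta}.
\]
On the torus, $[\partial_\alpha h]$ is a difference of two translates of one
function, so it sums to zero on each orbit. In either case Lemma
\ref{inverse_lemma} provides $w_\alpha$ with $\Delta w_\alpha=[\partial_\alpha h]$
on $V^\circ$ and $\|w_\alpha\|\ll m^{-\delta}$. Define
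\[
 \zeta_\alpha=[\partial_\alpha\psi]+w_\alpha.
\]
By \eqref{restriction}, $\Delta\zeta_\alpha=[\partial_\alpha\Delta\xi]$ on
$V^\circ$, so $\zeta_\alpha$ is harmonic modulo 1.

Let $\Phi_\alpha=e([\partial_\alpha\psi])-1$. Since $e(\cdot)$ is Lipschitz,
$\|\Phi_\alpha\|\ll1$ and $\|e(\zeta_\alpha)-1-\Phi_\alpha\|\ll m^{-\delta}$. Now
$F_\alpha$ is the orthogonal projection of $e(\zeta_\alpha)-1$ to the functions of
mean zero. The same projection moves $\Phi_\alpha$ by
$O((r^d/n)^{1/2})=O(m^{-\delta})$, by Cauchy--Schwarz on its support. Hence
\[
 \|F_\alpha-\Phi_\alpha\|\ll m^{-\delta}.
\]
If $b\neq b'$ then $\Phi_\alpha$ and $\Phi_\beta$ have disjoint supports, which
proves the second estimate.

For the first, let $\xi'=\xi\,\one_{\{|v|<m^\delta/2\}}$. The translates of $\xi'$
by the chosen points have disjoint supports, and $\|\psi-\xi'\|\to0$. So $F_\alpha$
is within $o(1)$ in norm of
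\[
 e([\partial_\alpha\xi'])-1
 =\bigl(e([\tau_x\xi'])-1\bigr)+\bigl(e(-[\tau_y\xi'])-1\bigr).
\]
Terms on the right which belong to distinct points are orthogonal, and each has
squared norm $\sum_{v\in\sO}|e(\xi'(v))-1|^2=2g+o(1)$.
\end{proof}

\section{Mixing analysis}
Fix $0<\epsilon<1$ and write $t=N/n$. It will be shown that
\[
 \|\mu^{*N}-\bU\|_{\TV}\to
 \begin{cases}
  1 & \text{if } t\leq(1-\epsilon)\frac{\Gamma_*}{2}\log m,\\[2pt]
  0 & \text{if } t\geq(1+\epsilon)\frac{\Gamma_*}{2}\log m.
 \end{cases}
\]
Since $\epsilon$ is arbitrary, this gives both the asymptotic for $t_{\mix}$ and the
cut-off.

\subsection{Proof of lower bound}
Choose $j$ with $\Gamma_j=\Gamma_*$, taking $j=0$ on the torus and when $d=2$.
Choose $S$ with $|S|=j$ and a non-integral $\xi\in\sH^2_S$ for which
$g=2^{-j}\cE(\xi)$ satisfies $(1-\epsilon)g<(1-\frac\epsilon2)\gamma_j$. Apply
Proposition \ref{family_proposition} with $\delta=\epsilon/16$. Since
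$\Gamma_*=k/\gamma_j$, for large $m$
\begin{equation}\label{enough_points}
 e^{2gt}\leq m^{k(1-\epsilon)g/\gamma_j}\leq M.
\end{equation}
The definition of $F_\alpha$ gives
\begin{equation}\label{covariance}
 \hat\mu(\zeta_\alpha-\zeta_\beta)
 =\hat\mu(\zeta_\alpha)\overline{\hat\mu(\zeta_\beta)}
 +\frac{\langle F_\alpha,F_\beta\rangle}{n},
\end{equation}
and in particular $|\hat\mu(\zeta_\alpha)|^2=1-(4g+o(1))/n$. The characters
$\chi_\alpha=\chi_{\zeta_\alpha}$ are distinct. Indeed, if $\chi_\alpha=\chi_\beta$
then $F_\beta$ is a unimodular multiple of $F_\alpha$, so
$|\langle F_\alpha,F_\beta\rangle|=4g+o(1)$, and this forces $\alpha=\beta$.

Consider the statistic
\[
 Z=\frac1{KM^2}\sum_\alpha\frac{\chi_\alpha}{\E\chi_\alpha}.
\]
Under $\bU$ the characters are orthonormal. By \eqref{expectation} and
\eqref{enough_points}, and since $t\ll\log m$,
\[
 \int|Z|^2\,d\bU=\frac{e^{(4g+o(1))t}}{KM^2}\leq\frac{m^{o(1)}}{K}\to0.
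\]
Under $\mu^{*N}$ one has $\E Z=1$, and by \eqref{expectation} and
\eqref{covariance},
\[
 \left|\frac{\E[\chi_\alpha\overline{\chi_\beta}]}
 {\E\chi_\alpha\,\overline{\E\chi_\beta}}\right|
 =\left|1+\frac{\langle F_\alpha,F_\beta\rangle}
 {n\hat\mu(\zeta_\alpha)\overline{\hat\mu(\zeta_\beta)}}\right|^N
 \leq\exp\bigl((1+o(1))\,t\,|\langle F_\alpha,F_\beta\rangle|\bigr).
\]
Average this over $\alpha$ and $\beta$. When $b\neq b'$ the bound is $1+o(1)$. The
pairs with $b=b'$ have proportion $1/K$, and among them the events $i=i'$ and $l=l'$
are independent, each of probability $1/M$. Hence, by \eqref{enough_points},
\[
 \E|Z|^2\leq1+o(1)+\frac{m^{o(1)}}{K}\Bigl(1+\frac{e^{2gt}}{M}\Bigr)^2=1+o(1).
\]
By Chebyshev's inequality, the event $|Z|>\frac12$ has probability tending to $1$
under $\mu^{*N}$ and to $0$ under $\bU$. \qed

\subsection{Proof of upper bound}
Choose $\eta>0$ with $\beta_0:=(1+\epsilon)(1-\eta)-1>0$, take $\rho$ from
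Proposition \ref{local_proposition}, and set
\[
 a(x)=\max\left(1-\cos2\pi\theta,\ (1-\eta)\frac{d-j_\rho(x)}{\Gamma_*}\right).
\]
If $x$ is large for a normalized $\zeta$, then $B_\rho(x)$ contributes at least
$a(x)$ to $\cE(\zeta)$. Sorting the vertices by $j_\rho(x)$ and using
\eqref{strata},
\begin{equation}\label{one_defect}
 \sum_{x\in V}e^{-2ta(x)}\ll\sum_{j=0}^{d-1}m^{-\beta_0(d-j)}
 +e^{-2t(1-\cos2\pi\theta)}\to0.
\end{equation}

For each normalized $\zeta\neq0$, choose a maximal set $X$ of large vertices at
mutual distances greater than $2\rho$. It is non-empty by Lemma
\ref{rounding_lemma}. The balls $B_\rho(x)$, $x\in X$, are disjoint, so
$\cE(\zeta)\geq\sum_{x\in X}a(x)$. By maximality, the rounding of $\zeta$ is
supported in $\bigcup_{x\in X}B_{2\rho}(x)$. Lemma \ref{rounding_lemma} then shows
that at most $C^{|X|}$ functions $\zeta$ give rise to a given $X$, where $C$ depends
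only on $\rho$ and the tiling. Hence, by \eqref{upper_bound_lemma},
\[
 4\|\mu^{*N}-\bU\|_{\TV}^2
 \leq\sum_{\emptyset\neq X\subset V}\ \prod_{x\in X}Ce^{-2ta(x)}
 \leq\exp\Bigl(C\sum_{x\in V}e^{-2ta(x)}\Bigr)-1,
\]
which tends to $0$ by \eqref{one_defect}. This completes the proof of Theorem
\ref{main_theorem}. \qed

\end{document}
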